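\documentclass[runningheads,a4paper]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[ruled]{algorithm2e}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\mainmatter

\title{A Short Proof of the Fair Termination Theorem for Concurrent Quantum
Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Fair Termination of Concurrent Quantum Programs}
\institute{}
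\maketitle

\begin{abstract}
We give a short proof of Yu and Ying's theorem that a concurrent quantum
program terminates on all fair execution paths if and only if it terminates on
the paths built from a certain finite set of fair pieces. The proof shows by one
dimension count that a scheduler can run any requested process within $d$ steps
without losing the possibility of fair nontermination, where $d$ is the
dimension of the state space. The same count yields the known characterizations
of reachability and uniform termination. We also obtain an algorithm for fair
termination whose cost is linear, rather than exponential, in the number of
processes.
\end{abstract}

\section{Introduction}

Quantum processes run concurrently in communication protocols and in
distributed computations. They have been modeled by process
algebras~\cite{GN05} and, following the probabilistic programs of Hart, Sharir
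and Pnueli~\cite{HSP83}, by quantum Markov chains with a shared state space. The
second model is due to Yu and Ying~\cite{YY12}. For a program with $m$ processes
and a state space of dimension $d$, they answered two questions:
\begin{itemize}
\item \emph{Reachability}: Which subspace do the reachable states span? They
gave closed forms for this subspace and for its uniformly repeatedly reachable
part.
\item \emph{Termination}: Does the program stop, with certainty and in finite
time, whenever every process is scheduled infinitely often? Their main theorem
\cite[Theorem~6]{YY12} says that it is enough to test the paths made of pieces
$s_1\sigma_1s_2\cdots\sigma_{m-1}s_m$, where $s_1\cdots s_m$ is a permutation of
the processes and each string $\sigma_i$ is shorter than $d$. This led to a
decision procedure of cost $\mathcal{O}((m^m+d)d^{4.7454})$, which they asked
to have improved.
\end{itemize}

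Later work has treated almost sure termination under arbitrary
schedulers~\cite{LYY14}, \cite{FJX24} and temporal properties in a richer
model~\cite{Yu19}. The only proof of the fair termination theorem that we know
of is the original one. It first establishes the closed form of the reachable
space and a uniform termination theorem, each by a stabilizing chain of
subspaces. It then applies the latter to an auxiliary program whose processes
are the pieces above, and uses the former to bound the support produced by a
general fair piece by that of a sum over permutations.

The aim of this paper is to prove the theorem directly, with none of these
steps. Starting from a fair path on which the program does not terminate, we
build one of the required form. There are two points to settle:
\begin{itemize}
\item A long wait for a process must be shortened, although no state need ever
repeat. We take a path on which the wait is least. Deleting any segment of the
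wait then forces termination, and this gives a triangular pattern of zeros whose
size is at most $d$.
\item Infinitely many waits must be shortened. We do this from left to right,
maintaining only that the current state has \emph{some} nonterminating fair
continuation.
\end{itemize}
The whole proof consists of Lemma~\ref{triangle}, Lemma~\ref{wait} and the
paragraph following Theorem~\ref{main}.

The individual tools are familiar. Lemma~\ref{triangle} is in essence the lower
bound on positive semidefinite rank by a triangular submatrix~\cite{LT12},
\cite[Theorem~2.10]{FGPRT}. Deleting a segment of a nonzero matrix product is a
classical device for weighted automata~\cite{RR84}. It is also used by Philippe,
Millerioux and Jungers~\cite{PMJ15}, who decide in polynomial time whether all
long products allowed by an automaton vanish, without a fairness condition.
Serving processes one after another is the usual way to build a fair path in a
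finite graph, and replacing fairness by bounded waiting is the theme
of~\cite{AH94}. Our contribution is to apply the deletion argument to fair
nontermination itself.

Sec.~\ref{Pre} fixes notation and proves the dimension count, and
Sec.~\ref{Mod} recalls the model. Sec.~\ref{Rea} derives the reachability
formulas from the count; it is not needed for the main theorem.
Sec.~\ref{Ter} proves that theorem and then gives the faster algorithm.
Sec.~\ref{Con} concludes.

\section{Preliminaries and Notations}\label{Pre}

\subsection{Hilbert Spaces}

Throughout, $\hs$ is a complex Hilbert space of finite dimension $d\geq 1$, and
\emph{positive} means positive semidefinite. States are positive operators of
trace at most $1$. The support $\supp A$ of a positive operator is its range, so
$\ket{x}\perp\supp A$ if and only if $\langle x|A|x\rangle=0$. We write
$X\vee Y$ for the span of two subspaces. For positive $A$ and $B$ we use two
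elementary facts:
\begin{itemize}
\item $\supp(A+B)=\supp A\vee\supp B$. In particular, $A+B=0$ only if $A=B=0$.
\item If $\supp A\subseteq\supp B$, then $A\leq cB$ for some $c>0$, because $B$
is positive definite on its support.
\end{itemize}

\subsection{Super-Operators}

A linear map from operators on $\hs$ to operators on a Hilbert space (possibly
$\mathbb{C}$) is \emph{positive} if it sends positive operators to positive
operators. Examples are the identity map $\I$, the functionals
$A\mapsto\langle x|A|x\rangle$, and the \emph{super-operators}
$\E(A)=\sum_iE_iAE_i^\dag$ with $\sum_iE_i^\dag E_i\leq I$. Sums and compositions
of positive maps are positive.

\begin{lem}\label{triangle}
Let $A_0,\dots,A_n$ be positive operators on $\hs$ and $\Phi_0,\dots,\Phi_n$
positive maps. If $\Phi_j(A_j)\neq 0$ for all $j$, and $\Phi_j(A_i)=0$ whenever
$i<j$, then $n<d$.
\end{lem}
\begin{proof}
Put $B_j=A_0+\cdots+A_j$ and $B_{-1}=0$. If $\supp A_j\subseteq\supp B_{j-1}$,
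then $0\leq\Phi_j(A_j)\leq c\,\Phi_j(B_{j-1})=0$ for some $c>0$, a
contradiction. Hence
$\{0\}\subsetneq\supp B_0\subsetneq\cdots\subsetneq\supp B_n$, and $n+1\leq d$.
\done
\end{proof}

\subsection{Matrix Representation of Super-Operators}

Let $\vect(A)$ be the column vector listing the entries of $A$ row by row. The
\emph{matrix representation} of $\E$ is the $d^2\times d^2$ matrix
$\sum_iE_i\otimes\overline{E_i}$, which sends $\vect(A)$ to $\vect(\E(A))$. Sums
and compositions of maps correspond to sums and products of matrices. We use
this only in the algorithm.

\section{The Model of Concurrent Quantum Programs}\label{Mod}

The model and its notation are those of~\cite{YY12}. Let $K=\{1,\dots,m\}$ be
the set of processes.

\begin{defn}
A concurrent quantum program $\PP=(\{\E_k:k\in K\},\{M_0,M_1\})$ consists of a
super-operator $\E_k$ on $\hs$ for each process, and a termination measurement
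given by operators with $M_0^\dag M_0+M_1^\dag M_1=I$.
\end{defn}

Each step begins with the measurement. On outcome $0$ the program stops, and on
outcome $1$ the scheduled process acts. Thus a step of process $k$ transforms
the part of the state that is still running by the positive map
$$\F_k(\rho)=\E_k(M_1\rho M_1^\dag).$$
Let $S_{fin}=K^*$ and $S=K^\omega$ be the sets of finite and infinite
\emph{execution paths}. A \emph{schedule} is a subset of $S$. For
$f=s_1\cdots s_n$ put $|f|=n$ and $\F_f=\F_{s_n}\circ\cdots\circ\F_{s_1}$; the
empty string gives $\I$. The prefix of length $n$ of $s\in S$ is $s[n]$. The
initial state is $\rho_0$. Finally, $\F=\sum_{k\in K}\F_k$, so that
$\F^n=\sum_{|f|=n}\F_f$.

\subsection{Fairness}

\begin{defn}
A path $s\in S$ is fair if it contains every process infinitely many times, and
$F$ is the schedule of all fair paths. A fair piece is a finite path containing
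every process. We put
$$\Pi=\{s_1\sigma_1s_2\cdots\sigma_{m-1}s_m:\ \{s_1,\dots,s_m\}=K,\
\sigma_i\in S_{fin},\ |\sigma_i|<d\}.$$
\end{defn}

For a set $W$ of nonempty strings, $W^\omega$ denotes the set of infinite
concatenations of its elements. The strings in $\Pi$ are fair pieces, so
$\Pi^\omega\subseteq F$. For $\delta\geq 0$, let $F_\delta\subseteq F$ consist of
the paths $s$ such that, for each process, the lower limit of its relative
frequency in $s[n]$ exceeds $\delta$.

\subsection{An Example}

Let $\hs$ have basis $\ket{0},\ket{1},\ket{2}$, and take $\rho_0=\op{0}{0}$,
$M_0=\op{2}{2}$ and $M_1=I-M_0$. Process $1$ does nothing, and process $2$
applies the shift $\ket{i}\mapsto\ket{i+1\bmod 3}$. The running state becomes
zero one step after the second occurrence of process $2$. So the program stops
on every fair path, but not on $1^\omega$. On the fair path $1^n(21)^\omega$ it
runs for more than $n$ steps. Fair termination therefore implies no uniform
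bound on the running time.

\section{Reachability}\label{Rea}

\begin{defn}
For $n\geq 0$ let
$$Z_n=\bigvee_{|f|\geq n}\supp\F_f(\rho_0)=\bigvee_{j\geq n}\supp\F^j(\rho_0).$$
The reachable space is $\hs_R=Z_0$, and the uniformly repeatedly reachable space
is $\hs_{URR}=\bigcap_{n\geq 0}Z_n$.
\end{defn}

Both closed forms in \cite[Theorems~1 and~3]{YY12} come from applying
Lemma~\ref{triangle} to the powers of one map.

\begin{lem}\label{powers}
Let $\rho$ be a positive operator, $\T$ a positive map of the operators on $\hs$
into themselves, and $\Phi$ a positive map. If $r$ is the least or the greatest
element of $J=\{n\geq 0:\Phi(\T^n(\rho))\neq 0\}$, then $r<d$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{triangle} with indices $0\leq i,j\leq r$. If $r$ is least, take
$A_i=\T^i(\rho)$ and $\Phi_j=\Phi\circ\T^{r-j}$. If $r$ is greatest, take
$A_i=\T^{r-i}(\rho)$ and $\Phi_j=\Phi\circ\T^j$. \done
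\end{proof}

\begin{thm}
$\hs_R=\supp\sum_{i=0}^{d-1}\F^i(\rho_0)$ and
$\hs_{URR}=\supp\sum_{i=d}^{2d-1}\F^i(\rho_0)$.
\end{thm}
\begin{proof}
Use Lemma~\ref{powers} with $\T=\F$ and $\Phi(A)=\langle x|A|x\rangle$. For
$\rho=\F^n(\rho_0)$, the bound on the least element shows that a vector
$\ket{x}$ orthogonal to the supports of $\F^n(\rho_0),\dots,\F^{n+d-1}(\rho_0)$
is orthogonal to $Z_n$. Hence $Z_n=\supp\sum_{i=n}^{n+d-1}\F^i(\rho_0)$. For
$\rho=\rho_0$, the bound on the greatest element shows that a vector orthogonal
to some $Z_n$ is orthogonal to $Z_d$. Hence $Z_d\subseteq Z_n$ for all $n$, and
$\hs_{URR}=Z_d$. \done
\end{proof}

\section{Termination}\label{Ter}

\begin{defn}
A state $\rho$ survives a path $s\in S$ if $\F_{s[n]}(\rho)\neq 0$ for all $n$.
The program with input $\rho_0$ terminates in a schedule if $\rho_0$ survives no
path of that schedule. A state is live if it survives some fair path.
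\end{defn}

Live states are nonzero. Since a zero state stays zero, $\rho$ survives $fs$ if
and only if $\F_f(\rho)$ survives $s$. Also, $fs$ is fair if and only if $s$ is.
The next lemma says that any process can be served within $d$ steps while the
state is kept live.

\begin{lem}\label{wait}
If $\rho$ is live and $k\in K$, then $\F_{\sigma k}(\rho)$ is live for some
$\sigma\in S_{fin}$ with $|\sigma|<d$.
\end{lem}
\begin{proof}
Among the fair paths that $\rho$ survives, choose one in which $k$ first occurs
as early as possible. Write it as $a_1\cdots a_n\,k\,t$, displaying that
occurrence. The tail $t$ is fair, so $\F_{a_1\cdots a_nk}(\rho)$ is live, and it
remains to show that $n<d$.

For $0\leq i\leq j\leq n$ consider the fair path
$$a_1\cdots a_i\;a_{j+1}\cdots a_n\,k\,t.$$
If $i=j$, it is the chosen path, which $\rho$ survives. If $i<j$, then $k$ occurs
earlier in it, so $\rho$ does not survive it. There are finitely many pairs
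$i<j$. Hence, for $N$ large enough,
$$A_i=\F_{a_1\cdots a_i}(\rho)\quad\mbox{and}\quad
\Phi_j=\F_{a_{j+1}\cdots a_n\,k\,t[N]}$$
satisfy $\Phi_j(A_j)\neq 0$ for all $j$ and $\Phi_j(A_i)=0$ for all $i<j$.
Lemma~\ref{triangle} gives $n<d$. \done
\end{proof}

We can now prove the fair termination theorem \cite[Theorem~6]{YY12}.

\begin{thm}\label{main}
A program $\PP$ with input $\rho_0$ terminates in $F$ if and only if it
terminates in $\Pi^\omega$.
\end{thm}
\begin{proof}
Since $\Pi^\omega\subseteq F$, we need only show that a live state survives some
path in $\Pi^\omega$. Given a live $\rho$, let $s_1$ be the first letter of a fair
path that it survives, so that $\F_{s_1}(\rho)$ is live. Applying
Lemma~\ref{wait} to the other processes $s_2,\dots,s_m$ in turn gives
$f=s_1\sigma_1s_2\cdots\sigma_{m-1}s_m\in\Pi$ with $\F_f(\rho)$ live. Repeating
this, we get $f_1,f_2,\ldots\in\Pi$ such that every $\F_{f_1\cdots f_n}(\rho)$ is
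live, hence nonzero. So $\rho$ survives $f_1f_2\cdots\in\Pi^\omega$. \done
\end{proof}

The rest of this section draws consequences. The first concerns frequencies.

\begin{cor}
Let $L=(m-1)d+1$ and $0\leq\delta<1/L$. A program terminates in $F_\delta$ if and
only if it terminates in $F$.
\end{cor}
\begin{proof}
Each string in $\Pi$ has length at most $L$ and contains every process. So
$\Pi^\omega\subseteq F_\delta\subseteq F$, and Theorem~\ref{main} applies. \done
\end{proof}

For $d\geq 2$ this includes the range $\delta\leq 1/(md)$ of
\cite[Corollary~1]{YY12}. For $d=1$ the endpoint $\delta=1/m$ has to be excluded,
because $F_{1/m}$ is empty.

To decide termination we need a finite test. The following one is the uniform
termination theorem \cite[Theorem~5]{YY12}, stated for strings in place of single
processes.

\begin{thm}\label{test}
Let $W$ be a finite nonempty set of nonempty strings, and let
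$\T=\sum_{w\in W}c_w\F_w$ with all $c_w>0$. Then $\PP$ with input $\rho_0$
terminates in $W^\omega$ if and only if $\T^d(\rho_0)=0$.
\end{thm}
\begin{proof}
If $\T^d(\rho_0)=0$, then positivity gives $\F_{w_1\cdots w_d}(\rho_0)=0$ for all
$w_1,\dots,w_d\in W$, so the program terminates. Conversely, let $\rho$ be a
state with $\T^d(\rho)\neq 0$. Then $\T^{d+1}(\rho)\neq 0$, since otherwise $d$
would be the greatest element of $J$ in Lemma~\ref{powers} with $\Phi=\I$. Hence
$\T^d(\F_w(\rho))\neq 0$ for some $w\in W$. Repeating this choice produces a path
in $W^\omega$ that $\rho$ survives. \done
\end{proof}

The case $W=K$ shows that termination in $S$ takes at most $d$ steps. The case
$W=\Pi$, with Theorem~\ref{main}, is the test behind the algorithm
of~\cite{YY12}. Taking for $W$ any $d$ fair pieces shows that a program
terminating in $F$ stops within the first $d$ fair pieces of every path.

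The algorithm of~\cite{YY12} sums over all $m!$ orders of the processes.
Lemma~\ref{wait} lets us choose the order, so a single one suffices.

\begin{algorithm}
\caption{Deciding termination in the fair schedule}\label{alg}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{A state $\rho_0$ and the matrix representations $N_1,\dots,N_m$ of
$\F_1,\dots,\F_m$.}
\Output{Whether $\PP$ with input $\rho_0$ terminates in $F$.}
$G\leftarrow(I+N_1+\cdots+N_m)^{d-1}$\;
$T\leftarrow I$\;
\For{$k=1,\dots,m$}{
$T\leftarrow N_k\,G\,T$\;
}
\Return{\emph{yes} if $T^d\vect(\rho_0)=0$, and \emph{no} otherwise}
\end{algorithm}

As in~\cite{YY12}, we count exact arithmetic operations. By~\cite{VXXZ24}, two
$n\times n$ matrices can be multiplied with $\mathcal{O}(n^{2.372})$ of them.

\begin{thm}
Algorithm~\ref{alg} decides termination in $F$ with $\mathcal{O}(m+\log d)$
additions and multiplications of $d^2\times d^2$ matrices, and hence in time
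$\mathcal{O}(m\,d^{4.7454})$.
\end{thm}
\begin{proof}
Let $W=\{\sigma_11\,\sigma_22\cdots\sigma_mm:\ |\sigma_i|<d\}$. Then
$W^\omega\subseteq F$. Applying Lemma~\ref{wait} to $1,\dots,m,1,\dots,m,\dots$ in
turn shows that every live state survives a path in $W^\omega$. So termination in
$F$ and in $W^\omega$ are equivalent. The matrix $G$ represents
$$\G=(\I+\F)^{d-1}=\sum_{|\sigma|<d}\binom{d-1}{|\sigma|}\F_\sigma.$$
Therefore the final $T$ represents $\F_m\circ\G\circ\cdots\circ\F_1\circ\G$, which
has the form $\sum_{w\in W}c_w\F_w$ with all $c_w>0$. Correctness follows from
Theorem~\ref{test}.

There are $m$ additions and $2m$ multiplications outside the two powers, and each
power takes $\mathcal{O}(\log d)$ multiplications by repeated squaring. The total
cost is $\mathcal{O}((m+\log d)d^{4.744})$, which is within the stated bound.
\done
\end{proof}

\section{Conclusion}\label{Con}

We proved the fair termination theorem of Yu and Ying by minimizing the wait for
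one process and then serving the processes in turn. The proof uses only
positivity of the maps $\F_k$, not complete positivity or trace preservation.
Its one dimension count also gives the reachability formulas and uniform
termination. The freedom to fix the order of service reduces the cost of deciding
fair termination from $\mathcal{O}((m^m+d)d^{4.7454})$ to
$\mathcal{O}(m\,d^{4.7454})$.

Like the original theorem, our results concern termination with certainty in
finite time. They do not address almost sure termination under fairness: a path
whose running states are all nonzero may still have running probability tending
to zero. An analogue of Lemma~\ref{wait} for that setting would have to control
the probability lost at each deletion.

\begin{thebibliography}{99}

\bibitem{AH94} R. Alur and T. A. Henzinger, Finitary fairness, in: \emph{LICS
1994}, pp. 52--61.

\bibitem{FGPRT} H. Fawzi, J. Gouveia, P. A. Parrilo, R. Z. Robinson and
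R. R. Thomas, Positive semidefinite rank, arXiv:1407.4095 (2014).

\bibitem{FJX24} J. Fu, H. Jiang, M. Xu, Y. Deng and Z.-B. Li, Algorithmic
analysis of termination problems for nondeterministic quantum programs,
arXiv:2402.15827 (2024).

\bibitem{GN05} S. J. Gay and R. Nagarajan, Communicating quantum processes, in:
\emph{POPL 2005}.

\bibitem{HSP83} S. Hart, M. Sharir and A. Pnueli, Termination of probabilistic
concurrent programs, \emph{ACM Transactions on Programming Languages and Systems}
5 (1983) 356--380.

\bibitem{LT12} T. Lee and D. O. Theis, Support-based lower bounds for the
positive semidefinite rank of a nonnegative matrix, arXiv:1203.3961 (2012).

\bibitem{LYY14} Y. Li, N. Yu and M. Ying, Termination of nondeterministic quantum
programs, \emph{Acta Informatica} 51 (2014) 1--24. arXiv:1201.0891.

\bibitem{PMJ15} M. Philippe, G. Millerioux and R. M. Jungers, Deciding the
boundedness and dead-beat stability of constrained switching systems,
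arXiv:1512.04887 (2015).

\bibitem{RR84} A. Restivo and C. Reutenauer, On cancellation properties of
languages which are supports of rational power series, \emph{Journal of Computer
and System Sciences} 29 (1984) 153--159.

\bibitem{VXXZ24} V. Vassilevska Williams, Y. Xu, Z. Xu and R. Zhou, New bounds
for matrix multiplication: from alpha to omega, in: \emph{SODA 2024}.

\bibitem{Yu19} N. Yu, Quantum temporal logic, arXiv:1908.00158 (2019).

\bibitem{YY12} N. Yu and M. Ying, Reachability and termination analysis of
concurrent quantum programs, in: \emph{CONCUR 2012}, pp. 69--83. Statement numbers
refer to arXiv:1206.1935.

\end{thebibliography}

\end{document}
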